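\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the polynomial bounds\\ on the growth of bilinear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $*$ be a bilinear map on $\mathbb R^d$ with nonnegative coefficients, and let $g(n)$ be the largest entry of any bracketed product of $n$ copies of a fixed positive vector. Bui proved that $g(n)$ is within polynomial factors of $\lambda^n$, where $\lambda=\lim g(n)^{1/n}$. We prove this theorem, including the existence of the limit, by two short inductions that use no outside results and give explicit constants. As a by-product we find the optimal exponent in the upper bound, which proves a conjecture of Bui.
\end{abstract}

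\section{Introduction}

Let $s\in\mathbb R^d$ have positive entries, and let $*:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ be given by
\[
(x*y)_k=\sum_{i,j}c^k_{ij}\,x_iy_j,\qquad c^k_{ij}\ge0 .
\]
Let $g(n)$ be the largest entry of any vector obtained by combining $n$ copies of $s$ with $n-1$ applications of $*$. The study of $g(n)$ began with Rote's work on minimal dominating sets in trees \cite{Rote}.

\begin{theorem}[Bui \cite{B1,B2}]\label{thm:main}
The limit $\lambda=\lim_{n\to\infty}g(n)^{1/n}$ exists. If $\lambda>0$, there are $a,a'>0$ and $r,r'\ge0$ such that
\[
a\,n^{-r}\lambda^n\le g(n)\le a'\,n^{r'}\lambda^n\qquad\text{for every }n\ge1 .
\]
\end{theorem}

The condition $\lambda>0$ is implicit in \cite{B2}. It is necessary because $g(1)>0$. When $\lambda=0$ we show that $g(n)=0$ for all $n>2^{d-1}$, so both bounds hold for those $n$.

\paragraph{Previous proofs.}
The existence of the limit was proved in \cite{B1}. The bounds are the main theorem of \cite{B2}, and they also appear in Bui's thesis \cite{Bthesis}. The proof in \cite{B2} is the simplest we know of.

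For the upper bound, that proof inducts on the strongly connected components of a dependency graph. Each induction step runs a recursion of logarithmic depth with three cases, one of which needs a separate estimate on matrix products. A simplified version in \cite{B3} recovers the limit, but it gives only a quasi-polynomial factor.

For the lower bound, \cite{B2} sorts the components into three classes. The ``strongly self-dependent'' ones satisfy a weak form of submultiplicativity. The ``weakly self-dependent'' ones need a structure theorem for optimal trees. That theorem is proved by an asymptotic exchange argument, which relies on the existence of the coordinatewise growth rates and on the upper bound.

\paragraph{What is new.}
We replace each half by one induction.
\begin{itemize}
\item Lemma~\ref{lem:prune}, an induction on the tree, proves weak submultiplicativity for every system and all coordinates at once. The lower bound and the existence of the limit follow immediately.
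\item Lemma~\ref{lem:labels}, an induction on the number of coordinates in use, proves the upper bound with $r'=2^d-1$.
\end{itemize}
The proof needs no decomposition into components, no comparison of growth rates and no information on the shape of optimal trees. It occupies Sections~\ref{sec:notation}--\ref{sec:upper}. Section~\ref{sec:sharp} is not needed for Theorem~\ref{thm:main}. It refines the second induction to obtain the optimal exponent $r'$.

\paragraph{Borrowed ideas.}
The elementary inequalities \eqref{eq:cherry}, \eqref{eq:join} and \eqref{eq:loop}, and the comparison of coordinates along paths, are taken from \cite{B1,B2} and reproved here. Removing subtrees of geometrically decreasing sizes is Bui's idea for the strongly self-dependent case \cite[\S4.1]{B2}. Our observation is that it works in general if the removed subtrees are accounted for at the nodes where they meet. Lemma~\ref{lem:labels} is a real-weighted analogue of the fact that a trim $\mathbb N$-weighted tree automaton without a ``heavy cycle'' grows polynomially. Gallot, Lhote and Nguy\^en \cite[\S2.2]{GLN}, building on ideas of E.~Paul, prove that fact by induction on the number of states.

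\section{Notation}\label{sec:notation}

We may assume that $*$ is not the zero map, since otherwise $g(n)=0$ for $n\ge2$. We may also assume that $s=\one=(1,\dots,1)$. Indeed, the change of coordinates $x_k\mapsto x_k/s_k$ sends $s$ to $\one$, replaces $c^k_{ij}$ by $c^k_{ij}s_is_j/s_k$, and divides $g(n)$ by a factor between $\min_k s_k$ and $\max_k s_k$.

A \emph{tree} is either a single leaf $\bullet$ or an ordered pair $(A,B)$ of trees. Its \emph{size} $|T|$ is its number of internal nodes, so it has $|T|+1$ leaves. Its \emph{value} is defined by $v(\bullet)=\one$ and $v((A,B))=v(A)*v(B)$. Put
\[
h_k(n)=\max_{|T|=n}v_k(T),\qquad h(n)=\max_k h_k(n)=g(n+1),\qquad \lambda=\limsup_{n\to\infty}h(n)^{1/n}.
\]
Note that $h_k(0)=1$. Let $c$ be the smallest positive coefficient of $*$, and put
\[
C=\max_k\sum_{i,j}c^k_{ij},\qquad K=C/c\ge1,\qquad r=(2d-1)\log_2K\ge0 .
\]

\section{The lower bound and the limit}\label{sec:lower}

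Every tree of positive size has a subtree $(\bullet,\bullet)$, whose value is at most $C\one$ entrywise. Replacing this subtree by a leaf shows that
\begin{equation}\label{eq:cherry}
h_k(n+1)\le C\,h_k(n).
\end{equation}
In particular $\lambda\le C$. Joining two trees at a new root gives $c^k_{ij}h_i(m)h_j(n)\le h_k(m+n+1)$. Hence, by \eqref{eq:cherry}, for all $m,n\ge0$,
\begin{equation}\label{eq:join}
h_i(m)\,h_j(n)\le K\,h_k(m+n)\qquad\text{whenever }c^k_{ij}>0 .
\end{equation}

Draw arcs $k\to i$ and $k\to j$ whenever $c^k_{ij}>0$. Let $H_k(n)$ be the maximum of $h_i(n)$ over all $i$ reachable from $k$, including $k$ itself. Taking $n=0$ or $m=0$ in \eqref{eq:join} shows that $h_i\le Kh_k$ for every arc $k\to i$. A shortest path has at most $d-1$ arcs, so $h_k\le H_k\le K^{d-1}h_k$. Since $K^{2d-1}=2^r$, the definition of $H$ and \eqref{eq:join} give
\begin{equation}\label{eq:H}
H_i,H_j\le H_k\quad\text{and}\quad H_i(m)\,H_j(n)\le 2^rH_k(m+n)\qquad\text{whenever }c^k_{ij}>0 .
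\end{equation}
The first inequality loses no constant. The second loses $2^r$, and we shall use it only when the number of nodes still to be removed is halved.

\begin{lemma}\label{lem:prune}
For every tree $T$ and every integer $m$ with $1\le m\le|T|$, there is a tree $T'$ of size $|T|-m$ such that
\[
v_k(T)\le m^rH_k(m)\,v_k(T')\qquad\text{for all }k .
\]
\end{lemma}

\begin{proof}
We use induction on $|T|$. If $m=|T|$, take $T'=\bullet$. Otherwise $T=(A,B)$ with $m\le|A|+|B|$, and by symmetry we may assume $|A|\ge|B|$. It suffices to find $T'=(A',B')$ of size $|T|-m$ such that
\begin{equation}\label{eq:term}
v_i(A)\,v_j(B)\le m^rH_k(m)\,v_i(A')\,v_j(B')\qquad\text{whenever }c^k_{ij}>0,
\end{equation}
since we can then multiply by $c^k_{ij}$ and sum over $i,j$.

If $m\le|A|$, apply the induction hypothesis to $A$ and $m$ to get $A'$, and let $B'=B$. Then \eqref{eq:term} follows from $H_i\le H_k$.

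If $m>|A|$, put $p=m-|A|$. Then $1\le p\le|B|\le|A|$, so $2p\le m$. Let $A'=\bullet$, and apply the induction hypothesis to $B$ and $p$ to get $B'$. By \eqref{eq:H},
\[
v_i(A)\,v_j(B)\le H_i(|A|)\,p^rH_j(p)\,v_j(B')\le(2p)^rH_k(m)\,v_j(B').
\]
This gives \eqref{eq:term}, because $2p\le m$ and $v_i(A')=1$.
\end{proof}

Since $H_k\le h$, the lemma gives
\[
h(m+n)\le m^r\,h(m)\,h(n)\qquad(m\ge1,\ n\ge0).
\]
Iterating, we get $h(qm+b)\le(m^rh(m))^q\,h(b)$ for $0\le b<m$. Taking $(qm+b)$-th roots and letting $q\to\infty$ yields $\lambda\le(m^rh(m))^{1/m}$, that is,
\begin{equation}\label{eq:lower}
h(m)\ge m^{-r}\lambda^m\qquad(m\ge1).
\end{equation}
This is the lower bound. It also shows that $\liminf h(m)^{1/m}\ge\lambda$, so $h(n)^{1/n}$ and $g(n)^{1/n}$ converge to $\lambda$.

\section{The upper bound}\label{sec:upper}

A \emph{labelling} of a tree gives every node, including the leaves, a label in $\{1,\dots,d\}$. Its \emph{weight} is the product over the internal nodes of $c^k_{ij}$, where $k$ is the label of the node and $i,j$ are the labels of its left and right children. Expanding the definition of $v$ shows that $v_k(T)$ is the total weight of the labellings of $T$ with root label $k$.

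A \emph{pattern} $P$ is a tree with one marked leaf. Let $M_{kl}(P)$ be the total weight of its labellings with $k$ at the root and $l$ at the marked leaf. Stack $q$ copies of $P$, identifying the marked leaf of each copy with the root of the next. Keeping only the labellings with $k$ at the root and at the marked leaf of every copy, we get $M_{kk}(P)^q\le h(q|P|)$. Taking $q$-th roots and letting $q\to\infty$ gives
\begin{equation}\label{eq:loop}
M_{kk}(P)\le\lambda^{|P|}.
\end{equation}
(For $|P|=0$ both sides are $1$.)

Suppose that $\lambda>0$. Then $h(n)>0$ for infinitely many $n$, and $h(n)>0$ implies $h(n)\ge c^n$. Thus $\lambda\ge c$, and so $C\le K\lambda$.

For $S\subseteq\{1,\dots,d\}$, let $v^S_k(T)$ be the total weight of the labellings of $T$ that have root label $k$ and use only labels from $S$.

\begin{lemma}\label{lem:labels}
Suppose that $\lambda>0$. Let $n\ge0$ and $N=(2n+1)K$. For all $S$, all $k$ and all trees $T$ with $|T|\le n$,
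\[
v^S_k(T)\le N^{2^{|S|}-1}\lambda^{|T|}.
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$. If $k\notin S$, and in particular if $S$ is empty, the left side is $0$. So let $k\in S$, and put $S'=S\setminus\{k\}$ and $E=N^{2^{|S'|}-1}\ge1$.

Every labelling counted by $v_k^S(T)$ has a node $u$ that is labelled $k$ and has no proper descendant labelled $k$. Fix $u$, and cut $T$ into the subtree $T_u$ rooted at $u$ and the remaining pattern $P$ with marked leaf $u$. Then $|T|=|P|+|T_u|$. The counted labellings in which $u$ has the stated property have total weight at most $M_{kk}(P)\,W$. Here $W=1$ if $T_u=\bullet$, while for $T_u=(A,B)$,
\[
W=\sum_{i,j}c^k_{ij}\,v_i^{S'}(A)\,v_j^{S'}(B)\le CE^2\lambda^{|T_u|-1}
\]
by the induction hypothesis. In both cases $W\le KE^2\lambda^{|T_u|}$, so \eqref{eq:loop} gives $M_{kk}(P)\,W\le KE^2\lambda^{|T|}$. There are at most $2n+1$ choices of $u$. Hence
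\[
v_k^S(T)\le NE^2\lambda^{|T|}=N^{2^{|S|}-1}\lambda^{|T|}.\qedhere
\]
\end{proof}

Taking $S=\{1,\dots,d\}$ gives
\begin{equation}\label{eq:upper}
h(n)\le\bigl((2n+1)K\bigr)^{2^d-1}\lambda^n\qquad(n\ge0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The limit exists by Section~\ref{sec:lower}. Let $\lambda>0$. We have $g(n)=h(n-1)$, $g(1)=1$ and $c\le\lambda\le C$. So \eqref{eq:lower} and \eqref{eq:upper} give, for every $n\ge1$,
\[
\frac1C\,n^{-r}\lambda^n\ \le\ g(n)\ \le\ \frac{(2K)^{2^d-1}}{c}\,n^{2^d-1}\lambda^n .
\]
Undoing the change of coordinates multiplies the lower bound by $\min_ks_k$ and the upper bound by $\max_ks_k$.
\end{proof}

\paragraph{The case $\lambda=0$.}
Here no labelling of positive weight repeats a label on a path from the root to a leaf, since the pattern between the two occurrences would violate \eqref{eq:loop}. A tree with nonzero value therefore has at most $d$ nodes on each such path, and so at most $2^{d-1}$ leaves. Thus $g(n)=0$ for $n>2^{d-1}$.

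\section{A by-product: the optimal exponent}\label{sec:sharp}

Consider the strongly connected components of the directed graph of Section~\ref{sec:lower}, which is Bui's dependency graph. The \emph{level} of $k$ is the largest number of times a walk starting at $k$ can change component. The largest level $R\le d-1$ is the length of the longest chain of components. Bui conjectured that $g(n)=O(n^{2^R}\lambda^n)$ \cite[\S1]{B2}. Running the proof of Lemma~\ref{lem:labels} with components in place of single labels gives a stronger bound.

\begin{theorem}
Let $e_0=0$, and let $e_t=2^{t-1}$ for $t\ge1$. If $\lambda>0$, then $g(n)=O(n^{e_R}\lambda^n)$. For every $R$, the exponent $e_R$ is best possible.
\end{theorem}

\begin{proof}
Dividing $*$ by $\lambda$, we may assume $\lambda=1$. Implied constants depend only on the system.

Let $k$ and $l$ lie in the same component. A walk from $l$ to $k$ gives a fixed pattern $Q$, with one internal node for each arc, such that $M_{lk}(Q)>0$. Substituting $Q$ for the marked leaf of any pattern $P$ and applying \eqref{eq:loop} gives $M_{kl}(P)M_{lk}(Q)\le1$. Hence
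\begin{equation}\label{eq:comp}
M_{kl}(P)=O(1)\qquad\text{for $k,l$ in the same component.}
\end{equation}

We show by induction on $t$ that $v_k(T)=O(n^{e_t})$ whenever $k$ has level $t$ and $T$ has $n$ leaves. Let $\Gamma$ be the component of $k$. We consider only labellings of positive weight with root label $k$.

If $t=0$, all labels lie in $\Gamma$. Marking any leaf of $T$ gives $v_k(T)=\sum_{l\in\Gamma}M_{kl}(T)=O(1)$.

Let $t\ge1$. Every labelling has a node $u$ with label in $\Gamma$ that is either a leaf or has both children labelled outside $\Gamma$. In the second case the labels of the children have level less than $t$. For an internal node $u$, let $a_u$ and $b_u$ be the numbers of leaves in its two branches. Cut at $u$ as before, and apply \eqref{eq:comp} above $u$ and the induction hypothesis below it. Summing over $u$ gives
\[
v_k(T)=O\Bigl(n+\sum_{u\text{ internal}}(a_ub_u)^{e_{t-1}}\Bigr).
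\]
For $t=1$ this is $O(n)$. For $t\ge2$, note that $\sum_ua_ub_u=\binom n2$, because each pair of leaves has exactly one lowest common ancestor. Since $e_{t-1}\ge1$, the sum in the display is at most $\binom n2^{e_{t-1}}\le n^{e_t}$. This completes the induction.

The examples in \cite[\S1]{B2} show that the exponent is attained. Use coordinates $0,\dots,R$, take $s=\one$, and let
\[
(x*y)_0=x_0y_0,\qquad (x*y)_1=x_1y_0+x_0y_1,\qquad (x*y)_t=x_{t-1}y_{t-1}\quad(2\le t\le R),
\]
omitting coordinate $1$ if $R=0$. Coordinate $t$ has level $t$. A tree with $n$ leaves has $v_0=1$ and $v_1=n$, and by induction $v_t\le n^{e_t}$. Thus $\lambda=1$. For perfect binary trees, the same induction gives $v_t=\Theta(n^{e_t})$.
\end{proof}

\end{document}
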